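# A short proof that Tailored Base-Surge policies are asymptotically optimal in dual-sourcing inventory systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Tailored Base-Surge (TBS) policy orders a fixed amount from a slow, cheap supplier in every period, and follows an order-up-to rule at a fast, expensive one. Xin and Goldberg proved that the best such policy becomes optimal as the slow lead time grows, and gave an explicit bound on the lead time required. We give a short, elementary proof of their theorem, with the same constants and with no moment assumption beyond a finite mean. The main step looks backward from a given period and stops the past demands at a first-passage time. This compares an arbitrary policy directly with a TBS policy. No dynamic program, stationary version of an optimal policy, or dual problem is needed. The argument also yields exponential decay of the optimality gap, a rate first obtained by Chen, Li and Xie through duality.

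## 1. Introduction

Firms often buy one item from two suppliers: a regular one, which is cheap but slow, and an express one, which is fast but charges a premium. When the two lead times differ by one period, the best ordering rule is simple (Fukuda 1964). For larger differences it depends on the individual orders in transit (Whittemore and Saunders 1977), and computing it soon becomes impractical.

Attention has therefore turned to simple rules. Allon and Van Mieghem (2010) proposed the TBS policy, and Janakiraman, Seshadri and Sheopuri (2015) analyzed it under periodic review. Both works suggested that it improves, relative to the optimum, as the regular lead time grows. Xin and Goldberg (2018), henceforth XG, proved this, building on results for lost-sales models by Goldberg et al. (2016) and Xin and Goldberg (2016).

XG first use a regenerative construction and a weak limit to obtain a substitute for the steady state of an optimal policy. They then pass to a discounted single-source dynamic program by the conditional Jensen inequality, compare its finite- and infinite-horizon values, and let the discount vanish. A Berry–Esseen estimate keeps the regular ordering rate away from the mean demand.

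Two other approaches have appeared since. Bai et al. (2023) treat general Markov decision processes with one delayed and one immediate control. Chen, Li and Xie (2026) prove that the TBS gap decays exponentially. They characterize the best TBS policy by first-order conditions, formulate two infinite-horizon dual problems, verify a transversality condition, and construct and then perturb a dual solution. (Our account of these two papers follows their authors' summaries.)

### 1.1. Our contributions

We prove the theorem of XG from one inequality, Proposition 1. Let $n$ be the difference of the lead times. The long-run cost of a TBS policy is a function of the all-time maximum of a random walk. Proposition 1 says that every policy costs at least the same function of the maximum over the first $n$ steps, for suitable TBS parameters. Its proof splits one expectation according to a first-passage time. Two standard estimates for random walks then give the theorem. We use no lemma from the papers above, and we claim no priority for the exponential rate.

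Several ingredients have precedents.

- Comparing a truncated maximum with the full maximum through a Chernoff bound is the method of Xin and Goldberg (2016) for lost sales.
- The need to keep the regular rate away from the mean demand was identified by XG. Their concluding section also suggests exploiting the equality of expectations across periods, as we do.
- The decomposition (3.1) is standard; Hu (2026) calls it the commitment constraint. Lemma 3 uses it in the manner of the newsvendor lower bounds of Xin (2022) and Hu (2026).
- The closest work in method is Tong and Xu (2026). For Poisson demand, with costs growing in proportion to the lead time, they derive lower bounds from equal mean inventories at intermediate dates, convex order, and events determined by later demand. Hu (2026) uses an optimal stopping problem to compare capped base-surge policies with arbitrary ones. Both papers aim at constant-factor guarantees.

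What we add is the first-passage proof of Proposition 1 and the resulting short route to the full theorem.

### 1.2. Outline of paper

Section 2 gives the model and the main result, Section 3 the proof, and Section 4 some closing remarks. The appendix, Section 5, proves three routine facts.

## 2. Model description, problem statement and assumptions

The demands $D_1,D_2,\dots$ are independent copies of a nonnegative, nonconstant random variable $D$ with finite mean $\mu$. The express and regular lead times are integers $L_0\ge 0$ and $L>L_0+1$, and we put
$$n=L-L_0 .$$
As in XG, the regular price is normalized to zero and the express price is $c>0$. Ending a period with net inventory $x$ costs $G(x)=hx^++bx^-$, where $h,b>0$.

In period $t$ the firm places orders $q^R_t,q^E_t\ge0$, receives $q^R_{t-L}+q^E_{t-L_0}$, and then faces the demand $D_t$. Orders with index $t\le0$ are zero. The net inventory satisfies
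$$I_{t+1}=I_t+q^R_{t-L}+q^E_{t-L_0}-D_t,$$
where $I_1$ is integrable and independent of the demands. A policy chooses the orders of period $t$ as measurable functions of $I_1,D_1,\dots,D_{t-1}$. This covers the initial condition and all the policies of XG.

The expedited inventory position after ordering is
$$J_t=I_t+\sum_{s=t-L_0}^{t}q^E_s+\sum_{s=t-L}^{t-n}q^R_s .$$
It obeys the recursion
$$J_t=J_{t-1}-D_{t-1}+q^R_{t-n}+q^E_t\qquad(t\ge2).\tag{2.1}$$
Let $\xi_t=D_t+\dots+D_{t+L_0}$. The net inventory at the end of period $t+L_0$ is $N_t=J_t-\xi_t$. The long-run average cost of a policy $\pi$ and the optimal cost are
$$C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E\big[c\,q^E_t+G(N_t)\big],\qquad \mathrm{OPT}(L)=\inf_\pi C(\pi).$$

### 2.1. TBS policy

The TBS policy $\pi_{r,S}$ sets $q^R_t=r$ and places the smallest express order that makes $J_t\ge S$. Given $r$, define
$$W_k=\sum_{j=1}^k(r-D_j),\qquad Z_k=\max_{0\le j\le k}W_j,\qquad Z_\infty=\sup_{j\ge0}W_j,$$
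with $W_0=0$. Let $\xi$ be a copy of $\xi_1$ independent of this walk. For $0\le r<\mu$,
$$C(\pi_{r,S})=c(\mu-r)+\mathbb E\,G(S+Z_\infty-\xi).\tag{2.2}$$
This formula is due to Janakiraman et al. (2015), and we verify it in Section 5.1. We write $\pi_{r^*,S^*}$ for a cheapest TBS policy. All we use about it is that $C(\pi_{r^*,S^*})\le C(\pi_{r,S})$ for all $0\le r<\mu$ and $S\in\mathbb R$.

### 2.2. Main result

We first recall the constants of XG. For $\delta\in(0,\mu]$ and $\theta\ge0$, let
$$\phi_\delta(\theta)=\mathbb E\,e^{\theta(\mu-\delta-D)},\qquad \gamma_\delta=\inf_{\theta\ge0}\phi_\delta(\theta).$$
The function $\phi_\delta$ is strictly convex, equals $1$ at $0$, and has right derivative $-\delta$ there. Let $\vartheta_\delta$ be its minimizer, with $\vartheta_\delta=\infty$ if there is none and $1/\infty=0$. Then $\gamma_\delta<1$, $\vartheta_\delta>0$, and $\phi_\delta(\theta)\to\gamma_\delta$ as $\theta\uparrow\vartheta_\delta$. Put
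$$g=\inf_x\mathbb E\,G(x-\xi),\qquad U=C(\pi_{0,0})=c\mu+\mathbb E\,G(-\xi),\qquad \eta_0=\inf_z\mathbb E|z-D|,$$
$$p_0=\mathbb P(D<\mu),\qquad \hat p_0=\big(\tfrac12p_0(1-p_0)\big)^{1/2},\qquad Q_0=\inf\{x\ge0:\mathbb P(D\le x)\ge\tfrac12p_0\},$$
$$c_0=\tfrac1{240}\min(b,h)\,\hat p_0\eta_0,\qquad U_0=64(L_0+1)\frac{\max(b,h)^2}{\min(b,h)}\,\mu,$$
$$\epsilon_0=\min\Big(\mu-Q_0,\ \ \tfrac14(\eta_0\hat p_0)^2,\ \ 1-2^{-\hat p_0^2/400},\ \ \tfrac1{625}c_0^2\big(U_02^{L_0}+\eta_0+U+1\big)^{-2}\Big).$$
Finally, write $\gamma=\gamma_{\epsilon_0}$ and $\vartheta=\vartheta_{\epsilon_0}$, and let
$$K=\frac{\max(b,h)\,\gamma}{\vartheta(1-\gamma)^2},\qquad Y_0=25g^{-2}\big(U_02^{L_0}+K\big)^2+L_0+1 .$$

Since $D$ is not constant, $g$, $\eta_0$ and $\epsilon_0$ are positive. Since $J_t$ is independent of $\xi_t$, we have $g\le\mathrm{OPT}(L)\le U$.

**Theorem 1 (Xin and Goldberg).** *For all $L_0\ge0$, $\epsilon\in(0,1)$ and $L>\epsilon_0^{-2}+Y_0\epsilon^{-2}$,*
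$$\frac{C(\pi_{r^*,S^*})}{\mathrm{OPT}(L)}<1+\epsilon .$$

**Corollary 1.** $\lim_{L\to\infty}C(\pi_{r^*,S^*})/\mathrm{OPT}(L)=1$.

The proof needs only the following consequences of the definitions:
$$\epsilon_0<0.002,\qquad \frac{\eta_0}{\sqrt{\epsilon_0}}\ge\sqrt{32},\qquad \frac{\eta_0}{\sqrt{\epsilon_0}}\ge\frac{6000\,U}{\min(b,h)},\qquad Y_0\ge L_0+\frac Kg .\tag{2.3}$$
The first three come from the third, second and fourth entries in the definition of $\epsilon_0$, respectively, using $\hat p_0^2\le\frac18$. The last holds because $25x^2+1\ge x$.

## 3. Proof of Theorem 1

### 3.1. Lower bound for the optimal cost

Fix a policy $\pi$ with $C(\pi)<\infty$.

#### 3.1.1. Long-run averages

The policy need not have a steady state, but we need only the time averages of four expectations. Given numbers $\beta_i\uparrow1$ and integrable random variables $x_t$, write
$$\langle x_t\rangle=\lim_{i\to\infty}(1-\beta_i)\sum_{t>n}\beta_i^{\,t}\,\mathbb E\,x_t .$$
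Where it exists, this average is linear and monotone, and it preserves constants. It is also unchanged by a shift of the index $t$. Indeed, a shift multiplies the expression by a fixed power of $\beta_i$ and alters finitely many terms, each of order $1-\beta_i$.

**Lemma 1.** *The $\beta_i$ can be chosen so that $\langle J_t\rangle$, $\langle q^R_t\rangle$, $\langle q^E_t\rangle$ and $\langle N_t^+\rangle$ exist and are finite. For this choice, $c\langle q^E_t\rangle+\langle G(N_t)\rangle\le C(\pi)$.*

This is the Bolzano–Weierstrass theorem combined with the usual comparison of Abel and Cesàro means; see Section 5.2. Set
$$m=\langle J_t\rangle,\qquad r=\langle q^R_t\rangle .$$
Averaging (2.1) gives $\langle q^E_t\rangle=\mu-r$, so $0\le r\le\mu$. From now on the walk $W$ is formed with this $r$.

For $t>n$ and $0\le k\le n$, applying (2.1) $k$ times gives
$$N_t=X_{t,k}+W_{t,k}-\xi_t+V_{t,k},\tag{3.1}$$
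where
$$X_{t,k}=J_{t-k}+\sum_{j=0}^{k-1}\big(q^R_{t-n-j}-r\big),\qquad W_{t,k}=\sum_{j=1}^k(r-D_{t-j}),\qquad V_{t,k}=\sum_{j=0}^{k-1}q^E_{t-j}.$$
These terms have three properties.

- **(a)** $\langle X_{t,k}\rangle=m$, and $X_{t,k}$ is independent of $(D_s)_{s\ge t-k}$. The independence holds because $k\le n$, so every order in $X_{t,k}$ is placed by period $t-k$.
- **(b)** $V_{t,k}\ge0$ and $\langle V_{t,k}\rangle=k(\mu-r)$.
- **(c)** For each $t$, the vector $(\xi_t,W_{t,0},\dots,W_{t,n})$ has the law of $(\xi,W_0,\dots,W_n)$.

#### 3.1.2. Stopping the past demands at a first passage

**Proposition 1.** *With $S=m-\mathbb EZ_n$,*
$$C(\pi)\ \ge\ c(\mu-r)+\mathbb E\,G(S+Z_n-\xi).$$

*Proof.* We have $G(x)=(h+b)x^+-bx$, and $S$ was chosen so that $\langle N_t\rangle=m-\mathbb E\xi=\mathbb E[S+Z_n-\xi]$. By Lemma 1, it therefore suffices to prove
$$\langle N_t^+\rangle\ \ge\ \mathbb E(S+Z_n-\xi)^+ .\tag{3.2}$$

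For $0\le k\le n$, let $A_k$ be the event that $k$ is the smallest index with $S+W_k>\xi$. Define $A_{t,k}$ in the same way from $(W_{t,j})_{j\le n}$ and $\xi_t$. We show that
$$\Sigma=\sum_{k=0}^n\mathbb E\big[m+W_k-\xi;\ A_k\big]$$
lies between the two sides of (3.2).

*The left side.* The events $A_{t,0},\dots,A_{t,n}$ are disjoint. Moreover, $A_{t,k}$ is determined by $D_{t-k},\dots,D_{t+L_0}$, so by (a) it is independent of $X_{t,k}$. On $A_{t,k}$ we apply (3.1) with the same $k$ and drop $V_{t,k}\ge0$. Using (c), we obtain
$$\mathbb EN_t^+\ \ge\ \sum_{k=0}^n\mathbb E[N_t;\ A_{t,k}]\ \ge\ \sum_{k=0}^n\Big(\mathbb E[X_{t,k}]\,\mathbb P(A_k)+\mathbb E[W_k-\xi;\ A_k]\Big).$$
Averaging over $t$ gives $\langle N_t^+\rangle\ge\Sigma$.

*The right side.* The variable $S+Z_n-\xi$ is positive exactly on $A_0\cup\dots\cup A_n$. On $A_k$, the value $W_k$ exceeds all earlier values of the walk, so
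$$Z_n=W_k+\max_{k\le j\le n}(W_j-W_k).$$
The last maximum is independent of $A_k$, and its mean is $\mathbb EZ_{n-k}\le\mathbb EZ_n=m-S$. Hence
$$\mathbb E(S+Z_n-\xi)^+=\sum_{k=0}^n\mathbb E\big[S+\mathbb EZ_{n-k}+W_k-\xi;\ A_k\big]\ \le\ \Sigma .\qquad\blacksquare$$

### 3.2. Completing the proof

The bound in Proposition 1 is the TBS cost (2.2) with $Z_n$ in place of $Z_\infty$. These two maxima are close provided $r$ is not near $\mu$.

**Lemma 2.** *If $\delta>0$ and $0\le r\le\mu-\delta$, then for every $j\ge0$,*
$$\mathbb E[Z_\infty-Z_j]\le\frac{\gamma_\delta^{\,j+1}}{\vartheta_\delta(1-\gamma_\delta)} .$$

*Proof.* For $\theta>0$, the inequality $x^+\le e^{\theta x}/\theta$ gives $\mathbb EW_k^+\le\phi_\delta(\theta)^k/\theta$. Letting $\theta\uparrow\vartheta_\delta$ gives $\mathbb EW_k^+\le\gamma_\delta^k/\vartheta_\delta$. Now take expectations in $Z_\infty-Z_j\le\sum_{k>j}W_k^+$. $\blacksquare$

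It remains to keep $r$ away from $\mu$. Demand over $k$ periods fluctuates by at least order $\sqrt k$, and for $k\le n$ only inventory and express orders can absorb this fluctuation. Precisely, Khintchine's inequality gives (see Section 5.3)
$$\mathbb E\,|z-D_1-\dots-D_k|\ \ge\ \tfrac14\eta_0\sqrt k\qquad(z\in\mathbb R,\ k\ge1).\tag{3.3}$$

**Lemma 3.** *If $C(\pi)\le U$ and $n\ge1/\epsilon_0$, then $r<\mu-\epsilon_0$.*

*Proof.* Let $k=\lceil1/\epsilon_0\rceil\le n$ and $x=\eta_0\sqrt k$. By (3.1),
$$N_t-V_{t,k}=(X_{t,k}-\xi_t+kr)-(D_{t-1}+\dots+D_{t-k}),$$
and by (a) the two brackets are independent. So (3.3) gives $\mathbb E|N_t|+\mathbb EV_{t,k}\ge x/4$. We average over $t$, using (b) and the bound $\min(b,h)\langle|N_t|\rangle\le\langle G(N_t)\rangle\le U$. Together with (2.3), this yields
$$k(\mu-r)\ \ge\ \frac x4-\frac U{\min(b,h)}\ \ge\ \frac x4-\frac x{6000}\ \ge\ \frac{\sqrt{32}}5\ >\ 1+\epsilon_0\ >\ k\epsilon_0 .\qquad\blacksquare$$

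*Proof of Theorem 1.* Suppose that $n\ge1/\epsilon_0$. Let $\pi$ be any policy with $C(\pi)\le U$, and let $r$ and $S$ be as in Proposition 1. By Lemma 3, $r<\mu-\epsilon_0$. Since $G(y+u)\le G(y)+hu$ for $u\ge0$, formula (2.2) and Proposition 1 give
$$C(\pi_{r^*,S^*})\le C(\pi_{r,S})\le C(\pi)+h\,\mathbb E[Z_\infty-Z_n].$$
Apply Lemma 2 with $\delta=\epsilon_0$ and take the infimum over such $\pi$. This infimum is $\mathrm{OPT}(L)$, because $\pi_{0,0}$ has cost $U$. We obtain
$$C(\pi_{r^*,S^*})-\mathrm{OPT}(L)\ \le\ \frac{h\,\gamma^{\,n+1}}{\vartheta(1-\gamma)}\ \le\ K(1-\gamma)\gamma^n\ \le\ \frac Kn ,\tag{3.4}$$
where the last step uses $n\gamma^n\le\sum_{j<n}\gamma^j\le(1-\gamma)^{-1}$.

Now let $L>\epsilon_0^{-2}+Y_0\epsilon^{-2}$ with $\epsilon\in(0,1)$. Then $n>\epsilon_0^{-2}+(Y_0-L_0)\epsilon^{-2}$. By (2.3), this implies $n>1/\epsilon_0$ and $n>K/(g\epsilon)$. Hence (3.4) applies, and the gap is less than $\epsilon g\le\epsilon\,\mathrm{OPT}(L)$. $\blacksquare$

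Corollary 1 follows by letting $\epsilon\downarrow0$.

## 4. Conclusion

Every policy of finite cost determines an average regular order $r$ and an average expedited position $m$. Matching these two numbers gives a lower bound that differs from a TBS cost only in the horizon of a random walk maximum. This comparison yields the theorem of XG with its original constants. The first inequality in (3.4) is stronger: it bounds the gap exponentially as soon as $L-L_0\ge1/\epsilon_0$, assuming only a finite mean.

We kept $\epsilon_0$ in order to recover the original statement exactly, and the slack in Lemma 3 shows that it is conservative. Proposition 1 holds at every lead time and involves only two parameters, so minimizing it over $(r,S)$ may give useful numerical lower bounds when the lead times are moderate.

## 5. Technical Appendix

### 5.1. Proof of (2.2)

Under $\pi_{r,S}$, recursion (2.1) becomes $J_t=\max(S,\,J_{t-1}+r-D_{t-1})$ for $t>n$. Unrolling it and reversing the order of the demands shows that $J_{n+k}-S$ has the law of $\max(Z_{k-1},\,y+W_k)$. Here $y$ is a copy of the nonnegative, integrable variable $J_n-S$, independent of the walk.

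Since $r<\mu$, we have $W_k\to-\infty$ almost surely, so this maximum converges to $Z_\infty$. It is dominated by $y+Z_\infty$, which is integrable by Lemma 2 with $j=0$. Thus $\mathbb EJ_t$ converges and $\mathbb EG(N_t)\to\mathbb EG(S+Z_\infty-\xi)$. Taking expectations in (2.1) then gives $\mathbb Eq^E_t\to\mu-r$. $\blacksquare$

### 5.2. Proof of Lemma 1

Let $a_t\ge0$ have partial sums $s_T$. The identities $(1-\beta)\sum_t\beta^ta_t=(1-\beta)^2\sum_T\beta^Ts_T$ and $(1-\beta)^2\sum_TT\beta^T=\beta$ give
$$\limsup_{\beta\uparrow1}\ (1-\beta)\sum_t\beta^ta_t\ \le\ \limsup_{T\to\infty}\frac{s_T}T .\tag{5.1}$$
Since $C(\pi)<\infty$, the sequences $\mathbb Eq^E_t$ and $\mathbb E|N_t|$ have finite terms and bounded Cesàro means. The same holds for $\mathbb E|J_t|$ and $\mathbb Eq^R_t$, because
$$|J_t|\le|N_t|+\xi_t,\qquad 0\le q^R_{t-n}\le|J_t|+|J_{t-1}|+D_{t-1}.$$
By (5.1), the four weighted averages in the lemma stay bounded as $\beta\uparrow1$, so they converge along a common sequence $\beta_i$. The averages of $N_t$, $|N_t|$ and $G(N_t)$ then exist by linearity. The stated inequality is (5.1) with $a_t=\mathbb E[c\,q^E_t+G(N_t)]$. $\blacksquare$

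### 5.3. Proof of (3.3)

Let $D_1',\dots,D_k'$ be independent copies of the demands. Let $\sigma_1,\dots,\sigma_k$ be independent uniform signs, independent of all demands, with sum $B$. The triangle inequality, symmetry, and Jensen's inequality given the signs yield
$$2\,\mathbb E\Big|z-\sum_iD_i\Big|\ \ge\ \mathbb E\Big|\sum_i(D_i-D_i')\Big|\ =\ \mathbb E\Big|\sum_i\sigma_i|D_i-D_i'|\Big|\ \ge\ \mathbb E|D_1-D_1'|\;\mathbb E|B| .$$
Conditioning on $D_1'$ shows that $\mathbb E|D_1-D_1'|\ge\eta_0$. Since $\mathbb EB^2=k$ and $\mathbb EB^4\le3k^2$, Hölder's inequality gives
$$\mathbb E|B|\ \ge\ (\mathbb EB^2)^{3/2}(\mathbb EB^4)^{-1/2}\ \ge\ \sqrt{k/3}\ \ge\ \tfrac12\sqrt k .\qquad\blacksquare$$
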